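\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A_\lambda}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Inverse-square bounds for optimal Hardy weights]{A short proof of the
inverse-square bounds\\ for optimal Hardy weights on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller and Lemm showed that the optimal Hardy weight built from the Green's
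function of a uniformly elliptic operator on $\Z^d$, $d\ge3$, behaves like
$|x|^{-2}$. They proved (1) two-sided bounds on sectorial averages, (2) upper
bounds on moments under a logarithmic Sobolev inequality, and (3) lower bounds on
moments for i.i.d.\ coefficients. We derive all three directly from the
De~Giorgi--Nash--Moser estimates. We use no correctors, and we quote neither a
homogenization theorem nor an annealed Green's function estimate. The argument
gives (3) for every single-edge law, every positive moment and every lattice
site, in all dimensions $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

A Hardy inequality bounds the energy of a function from below by a weighted
square norm. For the Laplacian on $\R^d$, $d\ge3$, the classical weight is a
multiple of $|x|^{-2}$. For variable coefficients, Devyver, Fraas and Pinchover
\cite{DFP} found that the square root of the Green's function $G$ produces a
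weight $w_G$ which cannot be improved. Keller, Pinchover and Pogorzelski
\cite{KPP} carried this construction over to graphs.

On $\Z^d$ the weight $w_G$ is comparable to $|\nabla G|^2/G^2$. Elliptic
regularity theory determines the size of $G$, but not the pointwise size of
$\nabla G$. Keller and Lemm \cite{KL} showed that $w_G$ is nevertheless of order
$|x|^{-2}$ once it is averaged over space or over random coefficients.

\subsection{Summary of results and proofs}
We reprove the three main theorems of \cite{KL}.

\begin{itemize}
\item \emph{Sectorial averages} (Theorem \ref{thm:spatial}). The upper bound is
the Hardy inequality itself, tested with a cutoff function. For the lower bound
we keep the telescoping argument of \cite{KL}. The dependence of the constants
has to be corrected; see Remark \ref{rmk:spatial}.

\item \emph{Upper bounds on moments} (Theorem \ref{thm:upper}). In \cite{KL}
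these are read off from the annealed gradient estimate of Marahrens and Otto
\cite{MO1}, whose proof first has to bound the moments of the mixed derivative
$\nabla\nabla G$. We prove the gradient estimate without that stage. A weighted
Caccioppoli inequality gives a closed recursion for the moments of $\nabla G$.

\item \emph{Lower bounds on moments} (Theorem \ref{thm:lower}). The proof in
\cite{KL} combines \cite{MO1} with quantitative homogenization of $G$ \cite{DG},
a two-scale expansion of $\nabla G$ \cite{GM}, moment bounds on correctors
\cite{GO}, and a resolvent expansion for $d\ge5$. We observe instead that the
averaged Green's function nearly has a mean value property with respect to a
lattice-symmetric measure. Its scaling limits are therefore multiples of
$|x|^{2-d}$, and these have no critical points. Compactness then gives the bound.
\end{itemize}

Beyond textbook facts, we quote only the deterministic Theorem \ref{thm:DGNM} and
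the logarithmic Sobolev inequality for product measures.

Several ingredients are borrowed, although we include their proofs. Combining
stationarity with regularity in the second variable of $G$
(Lemma~\ref{lm:second}) is an idea of Delmotte and Deuschel \cite{DD}; see
\cite{MO2} for an elliptic version. Lemma~\ref{lm:osc} follows \cite{GO,MO1}. The
moment inequality \eqref{eq:moment}, its use for absorption, and the treatment of
the term $I_{\rm far}$ in Lemma~\ref{lm:key} come from \cite{MO1}. That paper
also covers $d=2$ and $\nabla\nabla G$, which we do not. Passing to the mean of
the gradient, and comparing with constant coefficients near the origin, are ideas
from \cite{KL}. Symmetric averaged exit distributions are a known tool for random
walks in random environments \cite{BZ}. Finally, Fourier methods give asymptotics
with rates for derivatives of the averaged Green's function in various
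environments \cite{CS,CD}. Where such asymptotics hold for the gradient, they
imply the lower bound at large distances. We do not use them.

As far as we know, the new steps are the closed estimate of Lemma~\ref{lm:key}
and the route to the lower bound through Lemmas \ref{lm:mean} and \ref{lm:limit}.

\subsection{Organization of the paper}
\begin{itemize}
\item \textbf{Section \ref{sect:prelim}} fixes notation and states the input from
regularity theory.
\item \textbf{Sections \ref{sect:main1} and \ref{sect:main2}} contain the three
theorems.
\item \textbf{Section \ref{sect:general}} provides two deterministic lemmas.
\item \textbf{Sections \ref{sect:spatialpf}, \ref{sect:upperpf} and
\ref{sect:lowerpf}} prove the theorems in turn.
\item The \textbf{Appendices} give a reflection argument for the free Green's
function and two examples concerning the constants in Theorem \ref{thm:spatial}.
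\end{itemize}

\section{Preliminaries}\label{sect:prelim}

\subsection{The lattice setting}
Fix $d\ge3$ and $\lambda\in(0,1]$. Let $\ee_1,\dots,\ee_d$ be the standard basis,
and put $|x|_*=1+|x|$ and $B_r(x)=\{z\in\Z^d:|z-x|\le r\}$. The set of edges
$e=[x,x+\ee_j]$ is $\mathbb E^d$. We write $\lo e=x$ and $\hi e=x+\ee_j$, and we
measure distances to $e$ from $\lo e$, so that $|e-y|=|\lo e-y|$. For
$f:\Z^d\to\R$ let
\[
\nabla f(e)=f(\hi e)-f(\lo e),\qquad
|\nabla f|(x)=\Big(\sum_{y\sim x}(f(x)-f(y))^2\Big)^{1/2}.
\]
A coefficient field is an element $a$ of the compact product space
$\A=[\lambda,1]^{\mathbb E^d}$. It defines the operator
\[
Lf(x)=\sum_{y\sim x}a([x,y])\,(f(x)-f(y)).
\]
The Green's function $G(x,y)=G(y,x)$ solves $LG(\cdot,y)=1_y$ and tends to zero
at infinity. By the maximum principle, these two properties determine it. We
abbreviate $G(x)=G(x,0)$, and $\nabla G(e,y)$ denotes the gradient in the first
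variable.

The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ and
$\lambda$ and, once these are introduced, on $\rho$ and on the moment exponent.

\subsection{Background: Elliptic regularity}
The following are the classical estimates of De Giorgi, Nash, Moser and Aronson.
On graphs, (a) is obtained by integrating the Gaussian heat kernel bounds of
\cite{D2} over time, and (b) is proved in \cite{D1}.

\begin{theorem}\label{thm:DGNM}
There are $C_0\ge1$ and $\theta\in(0,1)$, depending only on $d$ and $\lambda$,
such that the following holds for all $a\in\A$.
\begin{enumerate}
\item[(a)] $C_0^{-1}|x-y|_*^{2-d}\le G(x,y)\le C_0|x-y|_*^{2-d}$ for all
$x,y\in\Z^d$.
\item[(b)] Let $r\ge1$, let $Lu=0$ on $B_r(x)$, and put
$M=(r^{-d}\sum_{B_r(x)}u^2)^{1/2}$. Then
\[
|u(x)|\le C_0M,\qquad
|u(y)-u(x)|\le C_0\Big(\frac{|y-x|}{r}\Big)^\theta M\quad
\text{for }y\in B_{r/2}(x).
\]
\end{enumerate}
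\end{theorem}

We note two consequences. First,
\begin{equation}\label{eq:quenched}
|\nabla G(e,y)|\lesssim|e-y|_*^{2-d-\theta}.
\end{equation}
This follows from (a) and, if $|e-y|\ge4$, from (b) on $B_{|e-y|/2}(\lo e)$.
Second, $G(x,y)$ is a \emph{continuous function of $a\in\A$}. Indeed, if
$a_n\to a$, then the functions $G_{a_n}(\cdot,y)$ obey the bound (a) uniformly.
Each of their pointwise limit points thus decays and solves $L_au=1_y$, and so it
equals $G_a(\cdot,y)$.

\subsection{The optimal Hardy weight}
The weight studied in \cite{KL} is
\[
w_G(x)=2\,\frac{L\sqrt G(x)}{\sqrt{G(x)}}
=\frac{1_0(x)}{G(0)}+\frac1{G(x)}\sum_{y\sim x}a([x,y])
\frac{(G(x)-G(y))^2}{\big(\sqrt{G(x)}+\sqrt{G(y)}\big)^2}.
\]
The second equality comes from $2s(s-t)=s^2-t^2+(s-t)^2$. The weight is optimal
by \cite{KPP}, but we will not need this. Theorem \ref{thm:DGNM}(a) gives
\begin{equation}\label{eq:compare}
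w_G(x)\asymp|x|_*^{2d-4}\,|\nabla G|(x)^2,\qquad x\in\Z^d.
\end{equation}
At $x=0$ both sides are of order one, because $LG(0)=1$.

\section{Bounds with spatial averaging}\label{sect:main1}

For $j\in\{1,\dots,d\}$, $\alpha\in(0,1)$, $R\ge1$ and $\ell>1$, consider the
sector
\[
\mathcal S^{j,\alpha}_{R,\ell}
=\{x\in\Z^d: x_j>(1-\alpha)|x|,\ R\le|x|\le\ell R\}.
\]

\begin{theorem}[Sectorial averages]\label{thm:spatial}
There are $C,\ell>1$, depending only on $d$ and $\lambda$, such that for all
$a\in\A$ and all $j,\alpha,R$ as above,
\[
C^{-1}\alpha^{(d-1)/2}R^{-2}\le
R^{-d}\sum_{x\in\mathcal S^{j,\alpha}_{R,\ell}}w_G(x)\le CR^{-2}.
\]
\end{theorem}

\begin{remark}\label{rmk:spatial}
The statement in \cite[Section 3]{KL} has no factor depending on $\alpha$, and it
writes $\ell=\ell_d$. In the proof given there, however, the lower constant
depends on $\alpha$ and $\ell$ depends on $\lambda$. Appendix \ref{app:constants}
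shows that the statement is false if either dependence is dropped, and that our
power of $\alpha$ is sharp.
\end{remark}

\section{Bounds for random coefficients}\label{sect:main2}

Let $\PP$ be a Borel probability measure on $\A$. We write $\av\cdot$ for the
expectation and $\|\cdot\|_q$ for the norm of $L^q(\PP)$. For a continuous
$\zeta:\A\to\R$, let $\osc_e\zeta$ be the maximum minus the minimum of $\zeta$ as
$a(e)$ ranges over $[\lambda,1]$ with the other coefficients held fixed. Put
\[
D\zeta=\Big(\sum_e(\osc_e\zeta)^2\Big)^{1/2}.
\]

\subsection{Upper bounds for ergodic coefficients}

\begin{assumption}\label{ass}
The measure $\PP$ is invariant under lattice translations, and there is $\rho>0$
such that all continuous $\zeta$ satisfy the logarithmic Sobolev inequality
\begin{equation}\label{eq:LSI}
\Big\langle\zeta^2\log\frac{\zeta^2}{\av{\zeta^2}}\Big\rangle
\le\frac1{2\rho}\av{(D\zeta)^2}.
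\end{equation}
\end{assumption}

Every i.i.d.\ law on $\A$ satisfies this with $\rho=1/8$, by tensorization of
entropy \cite[Lemma 1]{MO1}.

\begin{theorem}[Upper bounds on moments]\label{thm:upper}
Under Assumption \ref{ass}, for every $p\ge1$ there is $C=C(d,\lambda,\rho,p)$
with
\[
\av{w_G(x)^p}^{1/p}\le C(1+|x|)^{-2},\qquad x\in\Z^d.
\]
For every $\eps>0$, almost surely $w_G(x)\le(1+|x|)^{-2+\eps}$ for all but
finitely many $x$.
\end{theorem}

The constant obtained in \cite{KL} also depends on $\rho$, although the statement
there suppresses this.

\subsection{Lower bounds for i.i.d.\ coefficients}

\begin{theorem}[Lower bounds on moments]\label{thm:lower}
For every $p>0$ there is $c=c(d,\lambda,p)>0$ such that every i.i.d.\ law on $\A$
satisfies
\[
\av{w_G(x)^p}^{1/p}\ge c\,(1+|x|)^{-2},\qquad x\in\Z^d.
\]
\end{theorem}

\begin{remark}
In \cite[Section 4.2]{KL} the coefficients are $C^2$ functions of Gaussians,
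$p>1/2$, and $|x|$ has to be large if $d\in\{3,4\}$. Values in
$[\lambda,\lambda^{-1}]$ are allowed there. This case is covered too, since
multiplying $a$ by $\lambda$ moves it into $\mathcal A_{\lambda^2}$ and
multiplies $w_G$ by $\lambda$.
\end{remark}

\section{General deterministic estimates}\label{sect:general}

Let $\eta,u:\Z^d\to\R$ with $\eta$ finitely supported. On every edge,
\[
|\nabla(\eta u)(e)|^2
=\nabla(\eta^2u)(e)\nabla u(e)+u(\lo e)u(\hi e)|\nabla\eta(e)|^2.
\]
Summation by parts turns this into the well-known ground state identity
\begin{equation}\label{eq:gs}
\sum_ea(e)|\nabla(\eta u)(e)|^2
=\sum_{\Z^d}\eta^2u\,Lu+\sum_ea(e)u(\lo e)u(\hi e)|\nabla\eta(e)|^2.
\end{equation}
For $u=\sqrt G$ and $\eta=f/u$ we obtain the Hardy inequality
$\sum w_Gf^2\le2\sum a|\nabla f|^2$. Taking for $f$ the cutoff
$\chi_R(z)=\min\{1,(2-|z|/R)_+\}$ gives
\begin{equation}\label{eq:ball}
\sum_{|x|\le R}w_G(x)\lesssim R^{d-2},\qquad R\ge1.
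\end{equation}

\begin{lemma}[Caccioppoli inequality]\label{lm:cacc}
If $\eta(z)u(z)=o(|z|^{1-d/2})$ as $|z|\to\infty$, then
\begin{equation}\label{eq:cacc}
\sum_e\eta(\lo e)^2|\nabla u(e)|^2
\lesssim\sum_{\Z^d}\big(\eta^2|u\,Lu|+u^2|\nabla\eta|^2\big).
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
\sum_e|e-y|_*^{1/2}\,|\nabla G(e,y)|^2\lesssim1,\qquad y\in\Z^d.
\end{equation}
\end{lemma}

\begin{proof}
For finitely supported $\eta$, combine \eqref{eq:gs} with
$\eta(\lo e)\nabla u(e)=\nabla(\eta u)(e)-u(\hi e)\nabla\eta(e)$. In general,
apply this case to $\chi_N\eta$ and let $N\to\infty$. The additional term
$\sum\eta^2u^2|\nabla\chi_N|^2$ tends to zero by the decay assumption.

For \eqref{eq:energy}, take $u=G(\cdot,y)$ and $\eta=|\cdot-y|_*^{1/4}$. Since
$d\ge3$, we have $\eta u=O(|z|^{9/4-d})=o(|z|^{1-d/2})$, and the right-hand side
of \eqref{eq:cacc} is $\lesssim1+\sum_z|z|_*^{5/2-2d}\lesssim1$.
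\end{proof}

To an edge $b$ we attach the dipole potential
\[
u_b(z)=\nabla G(b,z)=G(z,\hi b)-G(z,\lo b).
\]
It satisfies $Lu_b=0$ away from the endpoints of $b$, and $u_b(0)=\nabla G(b)$.

\begin{lemma}[Changing one coefficient]\label{lm:osc}
For all edges $e,b$ and all $x\in\Z^d$,
\[
\osc_eG(x)\lesssim|\nabla G(e,x)|\,|\nabla G(e)|,\qquad
\osc_e\nabla G(b)\lesssim|\nabla u_b(e)|\,|\nabla G(e)|.
\]
\end{lemma}

\begin{proof}
Let $\tilde a\in\A$ agree with $a$ off $e$, and let $\tilde G$ be its Green's
function. Then
\begin{equation}\label{eq:resolvent}
\tilde G(x)-G(x)=(a(e)-\tilde a(e))\,\nabla G(e,x)\,\nabla\tilde G(e),
\end{equation}
because both sides decay in $x$ and have the same image under $L$. Exchanging $a$
and $\tilde a$ and using $\tilde G\le C_0$, we find
$|\tilde G(x)-G(x)|\lesssim|\nabla G(e)|$ for all $x$. Hence
$|\nabla\tilde G(e)|\lesssim|\nabla G(e)|$. The first claim now follows from
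\eqref{eq:resolvent}. The second follows by subtracting \eqref{eq:resolvent} at
$x=\lo b$ from \eqref{eq:resolvent} at $x=\hi b$.
\end{proof}

\section{Proof of the bounds with spatial averaging}\label{sect:spatialpf}

\begin{proof}[Proof of Theorem \ref{thm:spatial}]
Choose an integer $k\ge2$ with $C_0k^{2-d}\le\frac12C_0^{-1}4^{2-d}$, and set
$\ell=3k$. The upper bound is \eqref{eq:ball} with radius $\ell R$.

For the lower bound, let $m=\lceil R\rceil\le2R$. There are
$\gtrsim(\sqrt\alpha R)^{d-1}$ points $y\in\Z^d$ with $y_j=0$ and
$|y|\le\sqrt\alpha R$. For each of them, the points $x=y+t\ee_j$ with
$m\le t\le km$ satisfy $t\le|x|\le\sqrt{1+\alpha}\,t$, so they lie in the sector.
Along this segment $G$ drops by
\[
G(y+m\ee_j)-G(y+km\ee_j)\ge C_0^{-1}(4R)^{2-d}-C_0(kR)^{2-d}\gtrsim R^{2-d}.
\]
By \eqref{eq:compare} and the Cauchy--Schwarz inequality, the sum of $w_G$ over
the segment is $\gtrsim R^{2d-4}\cdot R^{-1}R^{4-2d}=R^{-1}$. Summing over $y$
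finishes the proof.
\end{proof}

\section{Proof of the upper bounds for ergodic coefficients}\label{sect:upperpf}

Suppose that Assumption \ref{ass} holds. Translation invariance enters through
the fact that
\begin{equation}\label{eq:stat}
u_b(z)\text{ has the same law as }\nabla G(b-z).
\end{equation}
Let $g(x)=\av{G(x)}$ be the averaged Green's function.

\subsection{Step 1: The second moment}
The second estimate in the next lemma is needed only in Section
\ref{sect:lowerpf}.

\begin{lemma}\label{lm:second}
For every edge $b$,
\begin{equation}\label{eq:second}
\|\nabla G(b)\|_2\lesssim|b|_*^{1-d}.
\end{equation}
If $R=|b|\ge8$ and $|z|\le R/4$, then
\begin{equation}\label{eq:holder}
|\nabla g(b+z)-\nabla g(b)|\lesssim(|z|/R)^\theta R^{1-d}.
\end{equation}
\end{lemma}

\begin{proof}
Since $G\le C_0$, we may assume $R=|b|\ge8$. Then $Lu_b=0$ on $B_{R/2}(0)$. By
\eqref{eq:stat}, \eqref{eq:compare} and \eqref{eq:ball},
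\[
R^{-d}\sum_{|z|\le R/2}\av{u_b(z)^2}
=R^{-d}\sum_{|z|\le R/2}\av{|\nabla G(b-z)|^2}
\lesssim R^{4-3d}\sum_{|x|\le2R}\av{w_G(x)}\lesssim R^{2-2d}.
\]
Both claims now follow from Theorem \ref{thm:DGNM}(b) for $u_b$, because
$\nabla G(b)=u_b(0)$ and $\nabla g(b+z)-\nabla g(b)=\av{u_b(-z)-u_b(0)}$.
\end{proof}

\subsection{Step 2: From low moments to high moments}

\begin{lemma}\label{lm:moment}
Let $q\ge2$ and $\delta>0$. Every continuous $\zeta:\A\to\R$ satisfies
\begin{align}
\|\zeta\|_q&\le C(\rho,q,\delta)\|\zeta\|_1+\delta\|D\zeta\|_q,
\label{eq:moment}\\
\|\zeta-\av\zeta\|_q&\le C(\rho,q)\|D\zeta\|_q.\label{eq:poincare}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:moment} we may assume $\zeta\ge0$, since $D|\zeta|\le D\zeta$. We
may also assume $\|\zeta\|_q=1$ and $\|D\zeta\|_q\le1/\delta$. The mean value
theorem gives
$\osc_e(\zeta^{q/2})\le\frac q2(\zeta+D\zeta)^{q/2-1}\osc_e\zeta$. Thus
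\eqref{eq:LSI} for $\zeta^{q/2}$ yields
\[
\av{\zeta^q\log\zeta^q}\le\frac{q^2}{8\rho}\av{(\zeta+D\zeta)^q}
\le\frac{q^2}{8\rho}\Big(1+\frac1\delta\Big)^q=:K.
\]
By Jensen's inequality for the probability measure $\zeta^q\,d\PP$,
\[
\av\zeta=\av{\zeta^{1-q}\,\zeta^q}
\ge\exp\Big(-\frac{q-1}q\av{\zeta^q\log\zeta^q}\Big)\ge e^{-K}.
\]
This proves \eqref{eq:moment} with the constant $e^K$.

Applying \eqref{eq:LSI} to $1+t\zeta$ and letting $t\to0$ gives
$\|\zeta-\av\zeta\|_2^2\le\frac1{4\rho}\|D\zeta\|_2^2$. Together with
\eqref{eq:moment} for $\zeta-\av\zeta$ and $\delta=1$, this proves
\eqref{eq:poincare}.
\end{proof}

\subsection{Step 3: A closed recursion for the gradient}
Fix $q>4d$ and define
\[
\Phi(R)=\sup_{|e|\ge R}\|\nabla G(e)\|_q\le C_0.
\]

\begin{lemma}\label{lm:key}
If $R=|b|\ge8$, then $\|D\nabla G(b)\|_q\lesssim\Phi(R/4)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:osc},
\[
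(D\nabla G(b))^2\lesssim\sum_e|\nabla u_b(e)|^2|\nabla G(e)|^2
=I_{\rm near}+I_{\rm far},
\]
where the two terms collect the edges with $|e|\le R/4$ and with $|e|>R/4$. In
each term we bound one factor deterministically and the other by $\Phi$.

\emph{Near edges.} Let $\eta(z)=\big(|z|_*^{2-d}-(1+R/2)^{2-d}\big)_+$. For
$|e|\le R/4$ we have $|\nabla G(e)|\lesssim|e|_*^{2-d}\lesssim\eta(\lo e)$.
Moreover, $\eta\,Lu_b=0$, and $|\nabla\eta|(z)$ is $\lesssim|z|_*^{1-d}$ and
vanishes for $|z|>3R/4$. Hence \eqref{eq:cacc} removes the gradient from $u_b$:
\[
I_{\rm near}\lesssim\sum_e\eta(\lo e)^2|\nabla u_b(e)|^2
\lesssim\sum_{|z|\le3R/4}|z|_*^{2-2d}\,u_b(z)^2.
\]
For these $z$, \eqref{eq:stat} gives $\|u_b(z)\|_q\le\Phi(R/4)$. Since
$|z|_*^{2-2d}$ is summable for $d\ge3$, the triangle inequality yields
$\|I_{\rm near}\|_{q/2}\lesssim\Phi(R/4)^2$.

\emph{Far edges.} By \eqref{eq:energy} at the two endpoints of $b$, we have
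$\sum_e|e-\lo b|_*^{1/2}|\nabla u_b(e)|^2\lesssim1$. Therefore
\[
I_{\rm far}^{q/2}
\lesssim\sup_{|e|>R/4}|e-\lo b|_*^{-q/4}|\nabla G(e)|^q
\le\sum_{|e|>R/4}|e-\lo b|_*^{-q/4}|\nabla G(e)|^q.
\]
As $q/4>d$, taking expectations gives
$\|I_{\rm far}\|_{q/2}\lesssim\Phi(R/4)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $R\ge8$. For $|b|\ge R$, apply \eqref{eq:moment} to $\zeta=\nabla G(b)$, and
insert \eqref{eq:second} and Lemma \ref{lm:key}. Since $\Phi$ is non-increasing,
a sufficiently small $\delta=\delta(d,\lambda,q)$ gives
\[
\Phi(R)\le CR^{1-d}+4^{-d}\,\Phi(R/4),\qquad C=C(d,\lambda,\rho,q).
\]
Thus $\Psi(R)=R^{d-1}\Phi(R)$ satisfies $\Psi(R)\le C+\frac14\Psi(R/4)$ for
$R\ge8$, and $\Psi\le8^{d-1}C_0$ on $(0,8]$. By induction $\Psi\lesssim1$, that
is,
\[
\|\nabla G(b)\|_q\lesssim|b|_*^{1-d},\qquad b\in\mathbb E^d.
\]
Choosing $q\ge2p$ and using \eqref{eq:compare} proves the moment bound.

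By Markov's inequality,
$\PP\big(w_G(x)>|x|_*^{-2+\eps}\big)\lesssim|x|_*^{-\eps p}$. This is summable
for $p>d/\eps$, and the Borel--Cantelli lemma gives the almost sure bound.
\end{proof}

\section{Proof of the lower bounds for i.i.d.\ coefficients}\label{sect:lowerpf}

Now let $\PP$ be i.i.d. Lemmas \ref{lm:second} and \ref{lm:moment} apply with
$\rho=1/8$, so their constants do not depend on the single-edge law.

\subsection{Step 1: An approximate mean value property}

\begin{lemma}\label{lm:mean}
For every $r\ge1$ there is a probability measure $\mu$ on
$\{z\in\Z^d:r<|z|\le2r\}$, invariant under permutations and sign changes of the
coordinates, such that
\[
\Big|\sum_z\mu(z)g(x+z)-g(x)\Big|\lesssim|x|^{2-d-\theta/2},\qquad|x|\ge4r.
\]
\end{lemma}

\begin{proof}
We first show that $G$ is close to $g$. By Lemma \ref{lm:osc},
\[
(DG(y))^2\lesssim\sum_e|\nabla G(e,y)|^2|\nabla G(e,0)|^2
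\lesssim|y|_*^{2(2-d-\theta)}.
\]
Indeed, each edge has distance at least $|y|/2$ from one of the poles $0$ and
$y$. We bound the corresponding factor by \eqref{eq:quenched} and sum the other
by \eqref{eq:energy}. Using \eqref{eq:poincare} with $q=2d/\theta$, we obtain for
$B=B_{|x|/2}(x)$
\begin{equation}\label{eq:conc}
\Big\langle\max_B|G-g|\Big\rangle
\le\Big(\sum_{y\in B}\|G(y)-g(y)\|_q^q\Big)^{1/q}\lesssim|x|^{2-d-\theta/2}.
\end{equation}

Start a random walk at $x$ with jump probabilities proportional to $a$. Let
$\mu_x^a(z)$ be the probability that its first position outside $B_r(x)$ is
$x+z$, and put $\mu(z)=\av{\mu_x^a(z)}$. An i.i.d.\ law is invariant under all
symmetries of the lattice. Hence $\mu$ does not depend on $x$ and has the stated
invariance. Since $LG=0$ on $B_r(x)$, we have $G(x)=\sum_z\mu_x^a(z)G(x+z)$, and
so
\[
\sum_z\mu(z)g(x+z)-g(x)=\Big\langle\sum_z\mu_x^a(z)\,(g-G)(x+z)\Big\rangle.
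\]
All points $x+z$ that contribute lie in $B$, so \eqref{eq:conc} applies.
\end{proof}

\subsection{Step 2: Scaling limits of the averaged Green's function}
Consider i.i.d.\ laws $\PP_n$ on $\A$ with averaged Green's functions $g_n$, and
radii $R_n\to\infty$. Set $h_n(x/R_n)=R_n^{d-2}g_n(x)$ for $x\in\Z^d$, and extend
$h_n$ to $\R^d$ by multilinear interpolation.

\begin{lemma}\label{lm:limit}
A subsequence of $(h_n)$ converges locally uniformly on $\R^d\setminus\{0\}$ to
$h(y)=\kappa|y|^{2-d}$ for some $\kappa>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:DGNM}(a) and \eqref{eq:second}, the $h_n$ are uniformly
bounded and uniformly Lipschitz on each compact subset of $\R^d\setminus\{0\}$.
By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a
function $h$ with
\begin{equation}\label{eq:hbounds}
C_0^{-1}|y|^{2-d}\le h(y)\le C_0|y|^{2-d}.
\end{equation}

We claim that $h$ is harmonic for the Laplacian $\Delta$ of $\R^d$. Fix
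$\varphi\in C_c^\infty(\R^d\setminus\{0\})$; the error terms below may depend on
it. For large $n$, write $R=R_n$ and $g=g_n$, and take $\mu$ from Lemma
\ref{lm:mean} with $r=R^{1-\theta/6}$. By symmetry, $\mu$ has mean zero and
covariance matrix $2s\,\mathrm{Id}$, where $s\asymp r^2$. Taylor's formula gives
\[
R^{-2}\Delta\varphi\Big(\frac xR\Big)
=\frac1s\Big(\sum_z\mu(z)\varphi\Big(\frac{x-z}R\Big)
-\varphi\Big(\frac xR\Big)\Big)+O\Big(\frac r{R^3}\Big).
\]
All terms vanish outside a set of $O(R^d)$ points $x$, on which $|x|$ is of order
$R$ and $g(x)=O(R^{2-d})$. Multiply by $g(x)$, sum over $x$, and use Lemma
\ref{lm:mean}:
\begin{align*}
R^{-2}\sum_xg(x)\Delta\varphi\Big(\frac xR\Big)
&=\frac1s\sum_x\varphi\Big(\frac xR\Big)\Big(\sum_z\mu(z)g(x+z)-g(x)\Big)
+O\Big(\frac rR\Big)\\
&=O\Big(\frac{R^{2-\theta/2}}{r^2}+\frac rR\Big)=O(R^{-\theta/6}).
\end{align*}
The left-hand side equals $R^{-d}\sum_x(h_n\Delta\varphi)(x/R)$, which converges
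to $\int h\,\Delta\varphi$. So this integral vanishes, and $h$ is harmonic by
Weyl's lemma.

By \eqref{eq:hbounds}, the Kelvin transform $|y|^{2-d}h(y/|y|^2)$ is a harmonic
function on $\R^d\setminus\{0\}$ with values in $[C_0^{-1},C_0]$. Its singularity
at $0$ is removable, and by Liouville's theorem it is a constant $\kappa>0$.
\end{proof}

\subsection{Step 3: Conclusion by compactness}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We claim that
\begin{equation}\label{eq:claim}
\big\langle|\nabla G|(x)\big\rangle\gtrsim|x|_*^{1-d}
\end{equation}
uniformly in $x$ and in the law. Otherwise there are i.i.d.\ laws $\PP_n$, with
expectations $\av\cdot_n$, and points $x_n$ such that
\begin{equation}\label{eq:contra}
|x_n|_*^{d-1}\big\langle|\nabla G|(x_n)\big\rangle_n\to0.
\end{equation}
After passing to a subsequence, we are in one of two cases.

\emph{Case 1: $R_n=|x_n|\to\infty$.} We may assume that $x_n/R_n\to y$ and that
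$h_n\to h$ as in Lemma \ref{lm:limit}. Choose $j$ with $y_j\ne0$, and let
$b_n=[x_n,x_n+\ee_j]$. Fix $t\in(0,\frac14]$ and put $m_n=\lfloor tR_n\rfloor$.
Summing \eqref{eq:holder} along the segment from $x_n$ to $x_n+m_n\ee_j$ gives
\[
R_n^{d-2}|g_n(x_n+m_n\ee_j)-g_n(x_n)|
\lesssim tR_n^{d-1}|\nabla g_n(b_n)|+t^{1+\theta}.
\]
Since $|\nabla g_n(b_n)|\le\av{|\nabla G|(x_n)}_n$, the first term on the right
tends to zero by \eqref{eq:contra}. Hence
$|h(y+t\ee_j)-h(y)|\lesssim t^{1+\theta}$ for all such $t$. This contradicts
$\partial_jh(y)=(2-d)\kappa y_j\ne0$.

\emph{Case 2: $x_n=x$ for all $n$.} We may assume that the single-edge laws
converge weakly to a law $\nu$ on $[\lambda,1]$. Then $\PP_n$ converges weakly to
the product measure with marginal $\nu$. The function $a\mapsto|\nabla G|(x)$ is
continuous and non-negative, so by \eqref{eq:contra} it vanishes on the support
of this product measure. The support contains a constant field $a\equiv\beta$,
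whose Green's function is $\beta^{-1}$ times the free one. This contradicts Lemma
\ref{lm:free}.

We have proved \eqref{eq:claim}. Put $W=|x|_*^2w_G(x)$. By \eqref{eq:compare},
the bounds \eqref{eq:claim} and \eqref{eq:second} give $\av{W^{1/2}}\gtrsim1$ and
$\av W\lesssim1$. For $p\ge\frac12$ the theorem follows from Jensen's inequality.
For $p<\frac12$ it follows from
$\av{W^{1/2}}^2\le\av{W^p}\av{W^{1-p}}\le\av{W^p}\av W^{1-p}$.
\end{proof}

\appendix

\section{The gradient of the free Green's function}\label{app:free}

Let $G_0$ be the Green's function for $a\equiv1$. The following fact is proved in
\cite[Appendix A]{KL} by counting paths. The method of images is shorter.

\begin{lemma}\label{lm:free}
For all $x\in\Z^d$ we have $|\nabla G_0|(x)>0$.
\end{lemma}

\begin{proof}
For $x=0$ this follows from $LG_0(0)=1$. Otherwise we may assume $x_1\ge1$ by
symmetry. The function $v(z)=G_0(z)-G_0(z-2x_1\ee_1)$ vanishes on $\{z_1=x_1\}$
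and at infinity, and $Lv=1_0$ on $\{z_1<x_1\}$. By the strong maximum principle,
$v>0$ on this half-space. As $G_0$ is even in the first coordinate,
\[
G_0(x-\ee_1)-G_0(x+\ee_1)=v(x-\ee_1)>0.\qedhere
\]
\end{proof}

\section{The constants in the sectorial bound}\label{app:constants}

These two examples justify Remark \ref{rmk:spatial}. They are not used in the
proofs above.

\subsection{The power of $\alpha$ is sharp}
For $a\equiv1$, \eqref{eq:second} and \eqref{eq:compare} give
$w_G(x)\lesssim|x|_*^{-2}$. The sector lies within distance
$\sqrt{2\alpha}\,\ell R$ of its axis. Hence
\[
\limsup_{R\to\infty}R^{2-d}\sum_{x\in\mathcal S^{j,\alpha}_{R,\ell}}w_G(x)
\lesssim\ell^d\alpha^{(d-1)/2}.
\]

\subsection{The ratio $\ell$ must depend on $\lambda$}
Fix $\ell>1$ and put $m=\lfloor3\ell\rfloor$. For small $\alpha$, the sector
$\mathcal S^{1,\alpha}_{3,\ell}$ is the segment $S=\{t\ee_1:3\le t\le m\}$. We
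construct $\lambda>0$ and $a\in\A$ such that $w_G=0$ on $S$.

Let $K$ consist of $S$ and all its neighbors. Let $H$ consist of $0$ and the
lattice points on the boundaries of the rectangles
\[
\{t\ee_1+s\ee_i:1\le t\le m+2,\ |s|\le2\},\qquad i=2,\dots,d.
\]
Then $H$ is connected and disjoint from $K$. Put $T=H\cup K$. Since $d\ge3$, the
complement of $T$ has no finite component, every point of $K\setminus S$ has a
neighbor in $H$ and one outside $T$, and every point of $H$ has a neighbor
outside $H$.

Set $v=1$ on $K$ and $v(x)=1+\eps2^{-n(x)}$ on $H$, where $n(x)$ is the graph
distance from $0$ within $H$. Extend $v$ so that it is harmonic for $a\equiv1$
outside $T$ and vanishes at infinity. Outside $T$, the probability that simple
random walk hits $T$ is bounded away from $1$. So $v<1$ there if $\eps>0$ is
small.

Start from $a\equiv1$ and visit the points $x\in T\setminus(S\cup\{0\})$ in order
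of increasing $v$. Each has a neighbor where $v$ is smaller and one where $v$ is
larger, and all neighbors of the second kind lie in $H$. Multiply $a$ on the
edges from $x$ to these neighbors by the positive factor that makes $Lv(x)=0$.
This changes $Lv$ only at $x$, at points visited later, and at $0$. In the end
$Lv=0$ away from $0$, and $Lv(0)>0$ because $v$ has its strict maximum at $0$.
Thus $G$ is a multiple of $v$. It is constant on $K$, so $w_G=0$ on $S$. Only
finitely many coefficients were changed, so after division by its maximum $a$
lies in $\A$ for some $\lambda>0$.

\end{document}
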